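# A Wronskian proof of the band theorem for periodic Hankel operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski and Sobolev described the spectrum of Hankel operators with kernel function $p(\log t)/t$, where $p$ is periodic and sufficiently smooth. Their proof shows that a secular determinant is an elliptic function. We give a short proof based on one Wronskian identity for eigenvectors. It uses no determinants, trace class estimates or elliptic functions, and it applies to every bounded real periodic $p$. It also shows that a flat band never meets a non-flat band, which answers a question from their paper.

## 1. Introduction

Fix $T>0$ and put $\omega=2\pi/T$. Let $p$ be real, bounded, measurable and $T$-periodic. We study the bounded self-adjoint operator
$$
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds,\qquad h(t)=\frac{p(\log t)}{t},
$$
on $L^2(\mathbb R_+)$.

**Theorem.**

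**(i)** Every eigenvalue of $H$ has infinite multiplicity. If there are infinitely many eigenvalues, they accumulate at $0$ and nowhere else. If $\lambda$ is an eigenvalue, so is $-\lambda$.

**(ii)** The absolutely continuous spectrum of $H$ has multiplicity two. It is the closure of the union of a finite (possibly empty) or countable family of compact intervals $\sigma_n$ such that:

- $0\notin\sigma_n$;
- $\sigma_n\cap\sigma_m$ contains at most one point if $n\ne m$;
- $(-\sigma_n)\cap\sigma_m=\varnothing$ for all $n,m$;
- if the family is infinite, the intervals accumulate at $0$ and nowhere else.

**(iii)** $H$ has no singular continuous spectrum.

**(iv)** Every non-zero eigenvalue is an isolated point of $\sigma(H)$. A number $\lambda\neq0$ is an eigenvalue if and only if both $\lambda$ and $-\lambda$ lie in $\sigma(H)$.

### Previous results

Parts (i)–(iii) are the main theorem of Pushnitski and Sobolev [PS, Theorem 1.2]. They assume that the Fourier coefficients of $p$ satisfy $\sum_n |p_n|(1+|n|)^{1/2}<\infty$. Their proof, in Sections 2–6 of [PS], is the only one I know of. After the Floquet decomposition it has four stages:

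1. trace norm estimates for the fibres at complex quasi-momentum, using Stirling's formula;
2. continuation of the secular determinant to an elliptic function of order two, by approximating $p$ with trigonometric polynomials;
3. global analytic continuation of the eigenvalues;
4. removal of the flat bands from the determinant, followed by a count of its zeros.

Some pieces follow from other work. The symmetry in (i) can be deduced from the multiplicity bounds of Megretskii, Peller and Treil [MPT]. For positive $H$, these bounds also give multiplicity at most two off the kernel, and Pushnitski [P] proves a version of this for generalised eigenfunctions. That argument depends on positivity. Pastur and Pushnitski [PP] study the density of states of periodic and ergodic Hankel operators.

### What is new

The proof below needs none of the four stages. They are replaced by the identity in Lemma 1 and its two short consequences, Lemmas 2 and 3.

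The proof also gives more. No smoothness of $p$ is needed, and part (iv) gives a negative answer to the question in [PS, §6.7] of whether a flat band function can intersect a non-flat one. I do not reprove the further results of [PS], such as the alternation pattern or the analysis of the Mathieu–Hankel operator.

### Tools and credit

No result of the papers above is assumed. We use Euler's Beta integral, the formula $|\Gamma(\frac12+i\xi)|^2=\pi/\cosh\pi\xi$, the min–max principle, and two textbook facts.

* **Direct integrals** [RS, §XIII.16]. The Floquet transform $f\mapsto\sum_j e^{-ijkT}f(x+jT)$ is unitary up to a constant factor. A number is an eigenvalue of a direct integral of self-adjoint operators if and only if it is an eigenvalue of the fibres on a set of positive measure.
* **Rellich's local theorem** [K, II §6 and VII §3]. Let $A(k)$ be a norm-analytic family of compact self-adjoint operators, and let $\lambda\ne0$ be an eigenvalue of $A(k_0)$ of multiplicity $r$. For real $k$ near $k_0$, the eigenvalues of $A(k)$ near $\lambda$, counted with multiplicity, are $r$ analytic functions of $k$. They have analytic orthonormal eigenvectors.

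The matrix formula and the congruence in Section 2 appear in [PS, Theorem 2.4 and §5.1]; we derive them directly. The underlying Gamma factorisation goes back to Widom [W] and Yafaev [Y]. Lemma 1 adapts the Adamyan–Arov–Krein argument [AAK] that the two members of a Schmidt pair have equal modulus. Lemma 4 uses the rank-two anticommutator idea of [MPT]; see also [P].

## 2. The fibres

Write $M[f]=\frac1T\int_0^Tf(x)\,dx$, and put $\hat p(\nu)=M[pe^{-i\nu x}]$ for $\nu\in\omega\mathbb Z$. Inner products are linear in the first argument.

The unitary map $f\mapsto e^{x/2}f(e^x)$ turns $H$ into the operator on $L^2(\mathbb R)$ with kernel
$$
K(x,y)=\frac{p(\log(e^x+e^y))}{2\cosh\frac{x-y}2}.
$$
This kernel decays exponentially in $|x-y|$ and satisfies $K(x+T,y+T)=K(x,y)$. By the Floquet transform, $H$ is therefore equivalent to the direct integral, over $|k|<\omega/2$, of the operators
$$
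(K_kf)(x)=\int_{\mathbb R}K(x,y)f(y)\,dy .
$$
Here $K_k$ acts on functions with $f(x+T)=e^{ikT}f(x)$, with inner product $M[f\bar g]$. On $(0,T)$ it has the bounded Hermitian kernel $\sum_je^{ijkT}K(x,y+jT)$. Hence it is compact and self-adjoint.

The functions $e_\xi=e^{i\xi x}$, $\xi\in k+\omega\mathbb Z$, form an orthonormal basis. Substituting $y=x+\log r$ and averaging over $x$ first, we obtain
$$
\langle K_ke_\eta,e_\xi\rangle
=\hat p(\xi-\eta)\int_0^\infty\frac{r^{-1/2+i\eta}\,dr}{(1+r)^{1-i(\xi-\eta)}}
=\hat p(\xi-\eta)\,\frac{\Gamma(\frac12-i\xi)\,\Gamma(\frac12+i\eta)}{\Gamma(1-i(\xi-\eta))}.
$$

Let $\mathcal H_k$ be the Hilbert space of functions on $k+\omega\mathbb Z$ with inner product
$$
\langle u,w\rangle=\sum_\xi 2\cosh(\pi\xi)\,u(\xi)\overline{w(\xi)} .
$$
The map sending $\sum f_\xi e_\xi$ to $u(\xi)=(2\pi)^{-1/2}\Gamma(\frac12+i\xi)f_\xi$ is unitary onto $\mathcal H_k$. It turns $K_k$ into an operator $H_k$ that depends only on $k$ modulo $\omega$. For finitely supported $u$ and $w$,
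$$
\langle H_ku,w\rangle=\sum_{\xi,\eta}c(\xi-\eta)\,u(\eta)\overline{w(\xi)},
\qquad c(\nu)=\frac{2\pi\hat p(\nu)}{\Gamma(1-i\nu)}=\overline{c(-\nu)}.
$$

We need only two symmetries of this formula. For $\nu\in\mathbb R$, put
$$
(\tau_\nu u)(\xi)=u(\xi-\nu),\qquad \tilde u(\xi)=\overline{u(-\xi)}.
$$
The translation $\tau_\nu:\mathcal H_k\to\mathcal H_{k+\nu}$ is bounded, with inverse $\tau_{-\nu}$. The reflection $u\mapsto\tilde u$ is antiunitary from $\mathcal H_k$ to $\mathcal H_{-k}$. We have
$$
\langle H_{k+\nu}\tau_\nu u,\tau_\nu w\rangle=\langle H_ku,w\rangle,
\qquad H_{-k}\tilde u=\widetilde{H_ku}. \tag{1}
$$
These identities are immediate for finitely supported vectors and extend to all vectors by continuity.

On $\mathcal H_0$, the operator $\tau_k^*\tau_k$ is multiplication by $\cosh\pi k+\tanh(\pi\xi)\sinh\pi k$. It is norm-analytic in $k\in\mathbb R$ and bounded below by $e^{-\pi|k|}$. Thus $G_k=(\tau_k^*\tau_k)^{-1/2}$ is analytic and invertible, and $\tau_kG_k$ is unitary. By (1),
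$$
(\tau_kG_k)^*H_k(\tau_kG_k)=G_kH_0G_k. \tag{2}
$$

**Band functions.** By (2) and min–max, the number of positive eigenvalues of $H_k$, finite or infinite, does not depend on $k$. The same holds for the negative eigenvalues. List them with multiplicity:
$$
E_1^+(k)\ge E_2^+(k)\ge\dots>0,\qquad E_1^-(k)\le E_2^-(k)\le\dots<0 .
$$
We call the entries of these lists the *band functions*. They are continuous by (2), even by (1), and $\omega$-periodic, and they never vanish. If a list is infinite, compactness of $H_k$ and Dini's theorem give
$$
\max_k|E_n^\pm(k)|\to0\qquad(n\to\infty). \tag{3}
$$

**Branches.** A *branch through* $\lambda\ne0$ is a family of eigenpairs $H_ku_k=\varepsilon(k)u_k$, defined for $k$ near some $k_0$, such that:

- $\varepsilon(k_0)=\lambda$, $\varepsilon(k)\neq0$ and $\|u_k\|=1$;
- $\varepsilon(k)$ and $\tau_{-k}u_k\in\mathcal H_0$ are analytic in $k$.

Rellich's theorem, applied to (2), describes the eigenvalues near $\lambda$ by finitely many branches. Two analytic functions either coincide or differ throughout a punctured neighbourhood of $k_0$. Consequently:

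> **(B)** On each sufficiently small one-sided neighbourhood of any $k_0$, a band function $E$ coincides with a branch through $E(k_0)$.

## 3. The Wronskian identity

For $u\in\mathcal H_k$, define the locally square integrable functions
$$
u_\pm(x)=\sum_\xi e^{\pm\pi\xi/2}\,u(\xi)\,e^{i\xi x}.
$$
Each of them determines $u$. Directly from the definition,
$$
(\tau_\nu u)_\pm=e^{\pm\pi\nu/2}e^{i\nu x}u_\pm,\qquad (\tilde u)_\pm=\overline{u_\mp}. \tag{4}
$$
In particular, along a branch, $(u_k)_\pm$ is analytic in $k$ with values in $L^2(0,T)$.

For $u\in\mathcal H_k$ and $w\in\mathcal H_l$, put
$$
P(u,w)=u_+\overline{w_+}+u_-\overline{w_-},\qquad
W(u,w)=u_+\overline{w_+}-u_-\overline{w_-}.
$$
These functions are locally integrable and are multiplied by $e^{i(k-l)T}$ under $x\mapsto x+T$. They are therefore determined almost everywhere by their Fourier coefficients
$$
P_\nu=M[e^{i\nu x}P(u,w)],\qquad W_\nu=M[e^{i\nu x}W(u,w)],\qquad \nu\in l-k+\omega\mathbb Z .
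$$
When $l=k$, Parseval's identity gives $\langle u,w\rangle=M[P(u,w)]$. The function $W$ will play the role that the Wronskian plays for Hill's equation.

**Lemma 1.** *If $H_ku=\lambda u$ and $H_lw=\mu w$, then for every $\nu\in l-k+\omega\mathbb Z$,*
$$
(\lambda-\mu)\,P_\nu=(\lambda+\mu)\tanh(\pi\nu/2)\,W_\nu. \tag{5}
$$

*Proof.* By (1),
$$
\mu\langle\tau_\nu u,w\rangle=\langle H_l\tau_\nu u,w\rangle=\langle H_ku,\tau_{-\nu}w\rangle=\lambda\langle u,\tau_{-\nu}w\rangle .
$$
By (4) and Parseval's identity,
$$
\langle\tau_\nu u,w\rangle=\cosh\tfrac{\pi\nu}2\,P_\nu+\sinh\tfrac{\pi\nu}2\,W_\nu,\qquad
\langle u,\tau_{-\nu}w\rangle=\cosh\tfrac{\pi\nu}2\,P_\nu-\sinh\tfrac{\pi\nu}2\,W_\nu .
$$
Substitute and rearrange. ∎

If $\lambda=\mu\ne0$, then (5) gives $W_\nu=0$ for all $\nu\neq0$. Hence:

> **(W)** For eigenvectors $u\in\mathcal H_k$ and $w\in\mathcal H_l$ with the same non-zero eigenvalue, $W(u,w)$ is constant. It is zero unless $k\equiv l \pmod\omega$.

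Along a branch, apply (5) to $u=u_k$ and $w=u_{k+\nu}$, divide by $\nu$, and let $\nu\to0$. Since $P_\nu\to1$ and $W_\nu\to W(u_k,u_k)$, we get
$$
\varepsilon'(k)=-\pi\,\varepsilon(k)\,W(u_k,u_k). \tag{6}
$$

We also need two pointwise identities, valid for all $u$ and $w$. They are checked by expanding, using $(\tilde w)_\pm=\overline{w_\mp}$:
$$
W(u,u)\,\overline{w_+}=\overline{u_+}\,W(u,w)+u_-\overline{W(u,\tilde w)}, \tag{7}
$$
$$
W(u,u)\,\overline{w_+}=\overline{u_+}\,P(u,w)-u_-\overline{P(u,\tilde w)}. \tag{8}
$$

**Lemma 2.** *Suppose that a branch has $\varepsilon'(k)\ne0$ at a point $k\in(0,\omega/2)$. Then $\varepsilon(k)$ is a simple eigenvalue of $H_k$, and it is not an eigenvalue of $H_l$ for any other $l\in[0,\omega/2]$.*

*Proof.* Put $u=u_k$. Let $H_lw=\varepsilon(k)w$ with $w\neq0$ and $l\in[0,\omega/2]$. The vector $\tilde w\in\mathcal H_{-l}$ has the same eigenvalue. Since $0<k+l<\omega$, (W) gives $W(u,\tilde w)=0$. Thus (7) reads
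$$
W(u,u)\,\overline{w_+}=W(u,w)\,\overline{u_+}.
$$
The constant $W(u,u)$ is non-zero by (6), so the constant $W(u,w)$ is non-zero too. Hence $l=k$ by (W), and $w$ is a multiple of $u$. ∎

**Lemma 3.** *Let $\lambda\neq0$. If $-\lambda$ is an eigenvalue of some $H_l$, then every branch through $\lambda$ has $\varepsilon\equiv\lambda$.*

*Proof.* Suppose instead that $\varepsilon-\lambda$ has a zero of finite order $m\ge1$ at $k_0$. Write $\delta=|k-k_0|$, and choose a unit vector $w$ with $H_lw=-\lambda w$.

The function $\Phi(k)=e^{i(l-k)x}P(u_k,w)$ is analytic in $k$ with values in $L^1(0,T)$. Since $|W_\nu|\le\|u_k\|\|w\|=1$, identity (5) gives
$$
\big|M[e^{i\omega nx}\Phi(k)]\big|\le\left|\frac{\varepsilon(k)-\lambda}{\varepsilon(k)+\lambda}\right|=O(\delta^m)\qquad(n\in\mathbb Z).
$$
So each Taylor coefficient of $\Phi$ at $k_0$ of order less than $m$ has all its Fourier coefficients equal to zero, and hence vanishes. It follows that $M[|P(u_k,w)|]=O(\delta^m)$. The same holds for $\tilde w$, which is also a unit eigenvector with eigenvalue $-\lambda$.

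In (8), take square roots of absolute values and average over a period. Since $W(u_k,u_k)$ is constant in $x$ and $M[|(u_k)_\pm|]\le1$, Cauchy–Schwarz gives
$$
|W(u_k,u_k)|^{1/2}\,M\big[|w_+|^{1/2}\big]
\le M\big[|P(u_k,w)|\big]^{1/2}+M\big[|P(u_k,\tilde w)|\big]^{1/2}=O(\delta^{m/2}).
$$
As $w_+\neq0$, (6) now gives $\varepsilon'(k)=O(\delta^m)$. But $\varepsilon'$ vanishes at $k_0$ to order exactly $m-1$, a contradiction. ∎

## 4. Reflection of eigenvalues

**Lemma 4.** *Every eigenvalue $\lambda$ of $H$ has infinite multiplicity, and $-\lambda$ is also an eigenvalue.*

*Proof.* In the variable $x=\log t$, the eigenspace is invariant under translation by $T$. This translation has no eigenvectors in $L^2(\mathbb R)$, so the eigenspace is infinite-dimensional.

On $L^2(\mathbb R_+)$, define the bounded operators
$$
(Vf)(t)=\int_0^te^{s-t}f(s)\,ds,\qquad R=V-V^*.
$$
The operator $R$ is injective. Indeed, if $Vf=V^*f=y$, then $y'=f-y$ and $y'=y-f$. So $f=y$ is constant, and hence zero.

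Both $HV$ and $V^*H$ have kernel $\int_0^\infty e^{-r}h(t+s+r)\,dr$. Therefore $HR+RH=VH-HV^*$, and this operator has kernel
$$
e^{-t-s}\left(\int_s^{t+s}-\int_t^{t+s}\right)e^rh(r)\,dr=g(t)e^{-s}-e^{-t}g(s),
\qquad g(t)=e^{-t}\int_1^te^rh(r)\,dr .
$$
The function $g$ is $O(|\log t|)$ at zero and $O(1/t)$ at infinity, so it lies in $L^2(\mathbb R_+)$. Thus $HR+RH$ has rank at most two, and it annihilates some $f\neq0$ with $Hf=\lambda f$. Then $Rf\ne0$ and $HRf=-\lambda Rf$. ∎

## 5. Proof of the theorem

**Step 1: constant band functions.** We first observe:

> **(C)** If a band function $E$ takes the value $\lambda$, and some band function takes the value $-\lambda$, then $E\equiv\lambda$.

Indeed, the non-empty closed set $\{k\in\mathbb R:E(k)=\lambda\}$ is open by (B) and Lemma 3.

Let $\lambda\neq0$ be an eigenvalue of $H$. By Lemma 4, so is $-\lambda$. Both numbers are then eigenvalues of some fibres, that is, values of band functions. By (C), every band function taking the value $\lambda$ is constant. Conversely, a band function equal to $\lambda$ on an interval makes $\lambda$ an eigenvalue of $H$. We conclude:

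> **(D)** The non-zero eigenvalues of $H$ are exactly the values of the constant band functions. A non-constant band function takes none of these values and is not constant on any interval.

Together with (3) and Lemma 4, this proves (i).

**Step 2: non-constant band functions.** Let $E$ be a non-constant band function. Put $I=[0,\omega/2]$ and $\sigma_E=E(I)=E(\mathbb R)$. This is a non-degenerate compact interval that does not contain $0$.

By (B), (D) and compactness, there is a finite set $Z\subset I$, containing the endpoints, outside which $E$ is locally a branch with non-zero derivative. By Lemma 2, each value in $\sigma_E\setminus E(Z)$ is taken by $E$ exactly once on $I$, and is taken by no other band function. This has two consequences.

- $E$ is strictly monotone on $I$. Otherwise $E(a)=E(b)$ for some $a<b$ in $I$. Being non-constant on $[a,b]$, the function $E$ would then take a whole interval of values twice.
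- For any other non-constant band function $F$, the intersection $\sigma_E\cap\sigma_F$ lies in the finite set $E(Z)$. As an intersection of intervals, it contains at most one point.

Moreover, (C) gives $(-\sigma_E)\cap\sigma_F=\varnothing$ for all non-constant $E$ and $F$. If there are infinitely many such intervals, they shrink to $0$ by (3). So the intervals $\sigma_E$ have all four properties listed in (ii).

**Step 3: spectral type.** Piecing together the local eigenvectors from Rellich's theorem gives orthonormal eigenvectors for the band functions that are measurable in $k$. Expanding in these eigenvectors identifies $H|_{(\ker H)^\perp}$ with the orthogonal sum, over all band functions $E$, of multiplication by $E$ on $L^2(-\omega/2,\omega/2)$.

The constant band functions contribute only point spectrum. A non-constant $E$ is even and strictly monotone on $I$, and it is analytic with $E'\ne0$ on $I\setminus Z$. The change of variable $\lambda=E(k)$, on $I$ and on $-I$, turns its summand into two copies of multiplication by $\lambda$ on $L^2(\sigma_E,d\lambda)$.

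The intervals $\sigma_E$ have disjoint interiors. Hence the continuous part of $H$ is unitarily equivalent to multiplication by $\lambda$ on
$$
L^2\Big(\bigcup_E\sigma_E,\ d\lambda;\ \mathbb C^2\Big).
$$
This proves (ii) and (iii).

Finally, by this decomposition and (3), the set $\sigma(H)\setminus\{0\}$ is the union of the ranges of the band functions. For each $a>0$, only finitely many of these compact ranges meet $\{|\lambda|\ge a\}$. By (D), every non-zero eigenvalue is therefore isolated in $\sigma(H)$. If $\lambda\ne0$ and $\pm\lambda\in\sigma(H)$, then $\lambda$ is an eigenvalue by (C) and (D). The converse follows from Lemma 4. This proves (iv). ∎
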